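\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\MD}{{\cal D}}
\newcommand{\MS}{{\cal S}}
\newcommand{\MU}{{\cal U}}
\newcommand{\MV}{{\cal V}}
\newcommand{\SC}{{\mathbf\Delta}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\DV}{DV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\trace}{trace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem{problem}[definition]{Problem}

\title{Rigid Lattices\\ and the Size of Voronoi's Reduction Theory}
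\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronoi's second reduction theory divides the positive definite quadratic forms in $d$ variables into polyhedral cones. It turns the lattice covering and packing-covering problems into finitely many convex programs. The extreme rays of the cones are the rigid forms, from which all Dirichlet-Voronoi polytopes are built. We prove that the number of inequivalent rigid forms is
\[
\exp\Bigl(\tfrac12 d^3\ln d-\tfrac12 d^3+O(d^2\ln^2 d)\Bigr).
\]
This is also the number of boundary divisors of the second Voronoi compactification of ${\cal A}_d$.

The same estimate holds uniformly for the cones of every dimension, and in particular for Delone triangulations of $\Z^d$. Ryshkov's C-types are far fewer: their number is $2^{d^3/2+O(d^2\ln d)}$.
\end{abstract}

\tableofcontents

\section{Overview}

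Sch\"urmann and Vallentin \cite{SV06} gave algorithms for the lattice covering problem and the lattice packing-covering problem in any dimension $d$. The algorithms visit every Delone triangulation of $\Z^d$ up to equivalence and optimize over its secondary cone. They ran into a combinatorial explosion at $d=6$, and the authors remarked that they knew no non-trivial general bound on the number of triangulations.

There are two classical ways of replacing triangulations by a smaller set of objects. One can classify only the extreme rays of the secondary cones, the \emph{rigid forms}. Or one can merge triangulations with the same edges into \emph{C-types}. For $d=5$ there are $222$ triangulations, but only $9$ rigid forms and $76$ C-types.

In this paper we find the growth of all these numbers. Rigid forms turn out to be as numerous as triangulations, to two terms in the logarithm, and so are the cones of each intermediate dimension (Theorem~\ref{th:main}). Passing to C-types does give a saving, which amounts to a factor $\log_2 d$ in the exponent (Theorem~\ref{th:ctypes}). These results measure the reduction theory. They do not improve the bounds on optimal covering densities or packing-covering constants.

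Section~\ref{sec:notations} fixes the notation and states the problem, and Section~\ref{sec:history} reviews earlier work.

In Section~\ref{sec:upper} we prove the upper bounds. A cone is determined by an integral moment of inertia matrix, and each of the $d(d+1)/2$ entries of this matrix has roughly $d!$ possible values.

The lower bounds show that almost all of this room is used. In Section~\ref{sec:regulators} we spend $O(\ln d)$ dimensions to construct one wall of the reduction theory for each permutation of the remaining coordinates. In Section~\ref{sec:second} a second moment estimate produces many points which are cut out by such walls. In Section~\ref{sec:results} we turn these points into rigid forms and prove the theorems.

\section{Basic Concepts and Notations}
\label{sec:notations}

Let $\MS^d$ be the space of quadratic forms $Q[x]=x^tQx$ in $d$ variables, identified with symmetric matrices $Q=(q_{ij})$. It has dimension
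\[
D=d(d+1)/2
\]
and inner product $\langle A,B\rangle=\trace(AB)$. The group $\GL_d(\Z)$ acts by $Q\mapsto U^tQU$, and objects in one orbit are called \emph{equivalent}. We write PQF for positive definite quadratic form.

A nonempty set $C\subseteq\Z^d$ is a \emph{cell} of a PQF $Q$ if there is an affine function $\ell$ such that $Q[x]-\ell(x)$ is nonnegative on $\Z^d$ and vanishes there exactly on $C$. The convex hulls of the cells form the \emph{Delone subdivision} $\Del(Q)$. If $\{u,v\}$ is a cell with $u\ne v$, then $u-v$ is an \emph{edge vector}. The \emph{secondary cone} of a Delone triangulation $\MD$ is the set $\SC(\MD)$ of all PQFs $Q$ with $\Del(Q)=\MD$. The \emph{Dirichlet-Voronoi polytope}
\[
\DV(Q)=\{x\in\R^d: 2z^tQx\le Q[z]\text{ for all }z\in\Z^d\}
\]
tiles $\R^d$ by integral translates, so it has volume $1$.

We use the following classical facts. See \cite{Vor08}, \cite[Ch.~4]{Sch09} and \cite[Sec.~5]{SV06}.

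\begin{theorem}[Voronoi's reduction theory]
\label{th:voronoi}
\mbox{}
\begin{enumerate}
\item The cones $\SC(\MD)$ are open. Their closures are rational polyhedral cones of positive semidefinite forms. These closures and their faces form a fan $\MV_d$, which covers the PQFs, is locally finite at each PQF, and has finitely many orbits.
\item A PQF $Q$ lies in $\overline{\SC(\MD)}$ if and only if $\MD$ refines $\Del(Q)$.
\item A nonzero cone of $\MV_d$ which contains no PQF is equivalent to a cone of some $\MV_e$, $e<d$, which contains a PQF in $e$ variables.
\item A vector $v\ne0$ is an edge vector of $\Del(Q)$ if and only if $\pm v$ are the only shortest vectors of $v+2\Z^d$. If $\Del(Q)$ is a triangulation, then every nonzero class of $\Z^d/2\Z^d$ contains an edge vector.
\end{enumerate}
\end{theorem}

A \emph{rigid form} is a generator of a ray of $\MV_d$, taken up to scaling. As in \cite{DV}, semidefinite forms are allowed. So the classes of rigid forms in $d$ variables correspond to the rigid lattices of dimension at most $d$. The \emph{C-type} of a Delone triangulation is its set of edge vectors.

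\begin{center}
\fbox{\begin{minipage}{15cm}
\begin{problem}[Enumeration problem]
For $1\le k\le D$ let $N_k(d)$ be the number of inequivalent $k$-dimensional cones of $\MV_d$. Let $T(d)$ be the number of inequivalent C-types. Determine the growth of these numbers as $d\to\infty$.
\end{problem}
\end{minipage}}
\end{center}

Thus $N_1(d)$ counts rigid forms and $N_D(d)$ counts Delone triangulations. All constants implied by $O(\cdot)$ are absolute. Two elementary observations will be needed several times.

\begin{proposition}
\label{prop:perturb}
Let $C$ be a cell of $Q$. Let $g$ be a polynomial of degree at most $2$ with quadratic part $G$. Suppose that $g\ge0$ on $C$ and that $C'=\{v\in C:g(v)=0\}$ is nonempty. Then $C'$ is a cell of $Q+\epsilon G$ for all small $\epsilon>0$.
\end{proposition}

\begin{proof}
Let $f=Q-\ell$ define $C$. On $\Z^d\setminus C$ the function $f$ is positive and grows quadratically, so $|g|/f$ is bounded there. Hence $f+\epsilon g$ defines $C'$.
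\end{proof}

\begin{proposition}
\label{prop:edges}
Let $v$ be an edge vector of a Delone triangulation $\MD$, and let $Q\in\overline{\SC(\MD)}$. Then
\begin{equation}
\label{eq:edge}
z^tQv\le Q[z]\qquad\text{for all }z\in\Z^d.
\end{equation}
For a PQF $Q$ this means $v\in2\DV(Q)$, and at most $3^d$ integral vectors have this property.
\end{proposition}

\begin{proof}
By continuity we may assume $Q\in\SC(\MD)$. If $f=Q-\ell$ defines the cell $\{0,v\}$, then
\[
0\le f(z)+f(v-z)=2Q[z]-2z^tQv.
\]
For the last claim note that the tiles $v+\DV(Q)$ in question lie in $3\DV(Q)$.
\end{proof}

\section{The Enumeration Problem}
\label{sec:history}

Voronoi \cite{Vor08} proved that the numbers $N_k(d)$ are finite and classified the triangulations for $d\le4$. In his language these are the types of primitive parallelohedra. Ryshkov and Baranovskii \cite{RB76} treated $d=5$ by means of C-types, in order to solve the lattice covering problem. Their list was completed by Engel and confirmed in \cite{SV06}. All five-dimensional Delone subdivisions were classified in \cite{DGSW16}.

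For $d=6$ the C-types have been enumerated by Dutour Sikiri\'c and van Woerden \cite{DW25}. The triangulations are only partly known \cite{BE13}. The recent solutions of the two six-dimensional optimization problems, by Garber \cite{Gar26} and by Ahrend and Sch\"urmann \cite{AS26}, avoid listing them.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
\textbf{Dimension} & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline
\textbf{Rigid forms} $N_1(d)$ & $1$ & $1$ & $1$ & $2$ & $9$ & $>25{,}000$\\
\textbf{C-types} $T(d)$ & $1$ & $1$ & $1$ & $3$ & $76$ & $55{,}083{,}357$\\
\textbf{Triangulations} $N_D(d)$ & $1$ & $1$ & $1$ & $3$ & $222$ & $\ge567{,}613{,}632$\\
\hline
\end{tabular}
\par\smallskip
\textbf{\textsf{Table 1.}} Known values.
\end{center}

The rigid lattices of dimension at most $4$ are $\Z$ and $\mathsf D_4$. Baranovskii and Grishukhin \cite{BG01} found seven in dimension $5$, and the six-dimensional entry is due to Dutour and Vallentin \cite{DV}. Root lattices and their duals give infinite series \cite{DG}.

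Rigid forms are of interest for two reasons. Every Dirichlet-Voronoi polytope is a Minkowski sum of linear images of those of rigid lattices \cite{DV}. Moreover, the $k$-dimensional cones of $\MV_d$ index the strata of codimension $k$ in the second Voronoi compactification of the moduli space ${\cal A}_d$ of principally polarized abelian varieties \cite{Nam80}, \cite{Ale02}. In particular, this compactification has $N_1(d)$ irreducible boundary divisors.

Little has been published for general $d$. The combinatorial description of the theory by M\'enab\'e \cite{Men26} comes with a doubly exponential counting bound. Voronoi's \emph{first} reduction theory is better understood. Van Woerden \cite{Woe20} bounded the number of perfect forms by $\exp(O(d^2\ln d))$, and Moshchevitin \cite{Mos26} showed that this is close to optimal. In that theory all rays are equivalent.

Our proofs build on the following earlier ideas. The matrix of Section~\ref{sec:upper} is a volume-weighted version of the central moment of inertia of Delone and Ryshkov (see \cite[Sec.~10]{SV06}). It plays the role of a vertex of a secondary polytope \cite{GKZ94}, \cite{Ale02}. Bounding the number of vertices through integrality is in the spirit of Andrews \cite{And63}. Counting regions of an arrangement through its intersections is Zuev's approach to threshold functions \cite{Zue89}; see also \cite{BV19}. Vershynin \cite{Ver24} combines it with matrix sampling.

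\section{Upper Bounds via Moments of Inertia}
\label{sec:upper}

Let $\MD$ be a Delone triangulation. Let $L$ run through its $d$-simplices up to translation, and let $\{u,v\}$ run through the $D$ edges of $L$. Put
\[
M(\MD)=\sum_L d!\vol(L)\sum_{\{u,v\}}(u-v)(u-v)^t.
\]
The weights $d!\vol(L)$ are positive integers with sum $d!$. So $M(\MD)$ is a sum of $D\cdot d!$ matrices $vv^t$, where the $v$ are edge vectors.

\begin{proposition}
\label{prop:moment}
Let $Q$ be a PQF. Among all Delone triangulations $\MD$, the value $\langle Q,M(\MD)\rangle$ is minimal exactly when $Q\in\overline{\SC(\MD)}$.
\end{proposition}

\begin{proof}
Let $I_\MD$ be the function which agrees with $Q$ on $\Z^d$ and is affine on each simplex of $\MD$. At a point $x=\sum\lambda_iv_i$ of a simplex,
\[
I_\MD(x)-Q[x]=\sum_{i<j}\lambda_i\lambda_jQ[v_i-v_j].
\]
The mean of $\lambda_i\lambda_j$ over the simplex is $1/((d+1)(d+2))$. So the periodic function $I_\MD-Q$ has mean $\langle Q,M(\MD)\rangle/(d+2)!$.

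Let $Q-\ell$ define a cell $C$ of $Q$. Then $I_\MD\ge\ell$ everywhere. Equality at an interior point of a simplex holds exactly when all its vertices lie in $C$. Hence the refinements of $\Del(Q)$ all give the same function $I_\MD$, and every other $\MD$ gives a continuous function which is nowhere smaller and somewhere larger. Now apply Theorem~\ref{th:voronoi}(2).
\end{proof}

\begin{proposition}
\label{prop:matrices}
Consider all matrices $M$ which, for some PQF $Q$, are a sum of at most $H$ matrices $vv^t$ with $v\in\Z^d\cap2\DV(Q)$. They form at most $(d!)^{3d+1}(2H+1)^D$ orbits under the maps $M\mapsto UMU^t$, $U\in\GL_d(\Z)$.
\end{proposition}

\begin{proof}
The set $\Z^d\cap2\DV(Q)$ spans $\R^d$ by Proposition~\ref{prop:edges}. Choose from it the columns $b_1,\dots,b_d$ of a matrix $B$ so that $\delta=|\det B|$ is maximal. Comparing the volumes of $\conv\{\pm b_i\}$ and $2\DV(Q)$ gives $\delta\le d!$. By Cramer's rule $B^{-1}v\in[-1,1]^d$ for each $v$ in the set. So the entries of $B^{-1}MB^{-t}$ lie in $[-H,H]$.

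After applying a suitable $U$, the matrix $B$ is in Hermite normal form. There are at most $(d!)^d$ choices for its diagonal, and then at most $\delta^d\le(d!)^d$ choices for its other entries.

Fix $B$. The map $X\mapsto BXB^t$ on $\MS^d$ has determinant $\pm\delta^{d+1}$. So the matrices $B^{-1}MB^{-t}$ with $M$ integral fall into $\delta^{d+1}$ classes modulo integral symmetric matrices. Each class has at most $(2H+1)^D$ members with entries in $[-H,H]$.
\end{proof}

\begin{proposition}
\label{prop:upper}
For all $d$ we have
\[
\sum_{k=1}^DN_k(d)\le d\,(d!)^{3d+1}(2D^2d!+1)^D
\qquad\text{and}\qquad
T(d)\le(d!)^{3d+1}\,2^{(d+1)D}.
\]
\end{proposition}

\begin{proof}
Let $\sigma\in\MV_d$ contain a PQF $Q$. It is a face of some $\overline{\SC(\MD_1)}$, and it is cut out by at most $D-1$ facets. Each of these facets contains $Q$, so it is shared with a neighboring cone. Allowing repetitions, we can write $\sigma=\bigcap_{i=1}^D\overline{\SC(\MD_i)}$. Put $M=\sum_iM(\MD_i)$. By Proposition~\ref{prop:moment} a PQF $Q'$ lies in $\sigma$ if and only if
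\[
\langle Q',M\rangle=D\cdot\min_\MD\langle Q',M(\MD)\rangle.
\]
So the orbit of $M$ determines the orbit of $\sigma$. All edge vectors of the $\MD_i$ lie in $2\DV(Q)$, and Proposition~\ref{prop:matrices} applies with $H=D^2d!$. By Theorem~\ref{th:voronoi}(3) the factor $d$ accounts for the cones without PQFs.

For the second bound let $M=\sum vv^t$, summed over the $2^d-1$ pairs $\pm v$ of edge vectors of $\MD$. Let $Q\in\SC(\MD)$, and let $M'$ be the matrix of a different C-type. Theorem~\ref{th:voronoi}(4) gives $\langle Q,M\rangle<\langle Q,M'\rangle$. So $M$ determines the C-type, and we take $H=2^d-1$.
\end{proof}

\section{Repartitioning Polytopes with Prescribed Regulators}
\label{sec:regulators}

A full-dimensional cell with $d+2$ points is the vertex set of a \emph{repartitioning polytope}. A form agrees with an affine function on such a cell if and only if one linear functional on $\MS^d$ vanishes at it. This functional is the \emph{regulator} of the cell. We construct a large family of regulators with a simple description.

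\subsection{Splitting a Vertex}

We call $W\subseteq\{0,1\}^s\setminus\{0\}$ \emph{admissible} if it consists of $s+1$ vectors spanning $\R^s$ and $W\cup\{0\}$ is a cell of some PQF. Such a set satisfies a linear relation $\sum_{w\in W}\alpha_ww=0$, which is unique up to scaling. The next proposition replaces the vertex $0$ by a cube and places the other vertices almost arbitrarily above it.

\begin{proposition}
\label{prop:split}
Let $W$ be admissible, and let $a,b\in W$ satisfy $\alpha_a>0>\alpha_b$.
\begin{enumerate}
\item There is a quadratic form $F$ on $\R^s$ with $\sum_w\alpha_wF[w]\ne0$.
\item For every map $\xi:W\to\{0,1\}^m$ with $\xi(a)=\xi(b)=0$, the set
\[
\bigl(\{0,1\}^m\times\{0\}\bigr)\cup\{(\xi(w),w):w\in W\}
\]
is a cell of a PQF in $m+s$ variables.
\end{enumerate}
\end{proposition}

\begin{proof}
A function $\chi$ on $W$ extends to a linear function if and only if $\sum\alpha_w\chi(w)=0$. So there is a linear $\ell$ with $\ell(a)=1/\alpha_a$ and $\ell(b)=-1/\alpha_b$ which vanishes on the rest of $W$. Take a linear $\ell'$ with $\ell'(a)\ne\ell'(b)$. Then $F=\ell\ell'$ proves (1).

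The affine functions form a hyperplane in the space of all functions on the $s+2$ points $W\cup\{0\}$, and $F$ does not lie in it. Hence every function on $W\cup\{0\}$ is given by a polynomial of degree at most $2$.

For $i=1,\dots,m$ choose a linear function $\chi_i$ such that, for $w\in W$, we have $\chi_i(w)<0$ if $\xi_i(w)=1$ and $\chi_i(w)>0$ if $\xi_i(w)=0$. To do so, prescribe the values $\pm1$ on $W\setminus\{a,b\}$, and then choose positive values at $a$ and $b$ which satisfy the relation. Let $g_0$ be a polynomial of degree at most $2$ with $g_0(0)=0$ and $g_0(w)=-\sum_i\xi_i(w)\chi_i(w)$ on $W$. Put
\[
g(x,w)=\sum_{i=1}^mx_i\chi_i(w)+g_0(w).
\]
The product $\{0,1\}^m\times(W\cup\{0\})$ is a cell of an orthogonal sum of two PQFs. On this cell $g(x,0)=0$, and for $w\in W$
\[
g(x,w)=\sum_i|x_i-\xi_i(w)|\,|\chi_i(w)|.
\]
So (2) follows from Proposition~\ref{prop:perturb}.
\end{proof}

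Repeated splitting makes the coefficients grow exponentially.

\begin{proposition}
\label{prop:sums}
For every $s\ge2$ there is an admissible $W\subseteq\{0,1\}^s$, with an integral relation $\alpha$ and elements $a,b$ as above, which has the following property. The subset sums of $(\alpha_w)_{w\ne a,b}$ include all integers of an interval $[-A,B]$, where $A,B\in\Z_{\ge0}$ and $A+B\ge(3/2)^{s-2}$.
\end{proposition}

\begin{proof}
For $s=2$ take $W=\{e_1,e_2,e_1+e_2\}$ and $\alpha=(1,1,-1)$, with $a=e_1$ and $b=e_1+e_2$. The interval is $[0,1]$.

Given $W$, let $o$ be an endpoint of the interval with largest absolute value. Let $\xi$ be the indicator function of a subset of $W\setminus\{a,b\}$ whose coefficients sum to $o$. By Proposition~\ref{prop:split} with $m=1$, the set $\{(1,0)\}\cup\{(\xi(w),w):w\in W\}$ is admissible. Its relation has the old coefficients, together with the coefficient $-o$ at $(1,0)$. The new subset sums include the old interval and its translate by $-o$. Both intervals contain $0$, so their union is an interval of length $A+B+|o|\ge\frac32(A+B)$.
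\end{proof}

\begin{example}
The construction starts with a square and next gives a pyramid over a parallelogram. With suitable choices it continues with the repartitioning polytopes in dimensions $4$ and $5$ whose affine dependencies are $(1,1,1,-1,-1,-1)$ and $(1,1,1,1,-1,-1,-2)$.
\end{example}

\subsection{One Regulator for Each Permutation}
\label{ssec:permutations}

Let $d$ be large, and put $s=2+\lceil\log_{3/2}d\rceil$ and $m=d-s$. Take $W$ from Proposition~\ref{prop:sums} and choose $m$ distinct subset sums $o_1<\dots<o_m$. Let $\xi_i$ be the indicator function of a subset of $W\setminus\{a,b\}$ with sum $o_i$, and put $w^*=(\xi(w),w)\in\{0,1\}^d$. We identify $\R^m$ with $\R^m\times\{0\}$. Then
\[
\sum_{w\in W}\alpha_ww^*=o:=(o_1,\dots,o_m).
\]
By Proposition~\ref{prop:split} the set $C^*=\{0,1\}^m\cup\{w^*:w\in W\}$ is a cell of some PQF $Q_0$.

Let $\prec$ be a linear order on $\{1,\dots,m\}$. Let $C_\prec\subseteq C^*$ consist of the $s+1$ points $w^*$ and the $m+1$ indicator vectors of the initial segments of $\prec$. These $d+2$ points affinely span $\R^d$. For $Q\in\MS^d$ define a linear function on $\R^m$ by
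\[
\ell_\prec(x)=\sum_jq_{jj}x_j+2\sum_{i\prec j}q_{ij}x_j.
\]
For $x\in\{0,1\}^m$ we have the identity familiar from Voronoi's principal domain:
\begin{equation}
\label{eq:chain}
Q[x]-\ell_\prec(x)=-2\sum_{i\prec j}q_{ij}(1-x_i)x_j.
\end{equation}
In particular, $\ell_\prec$ is the affine function on $\R^m$ which agrees with $Q$ on the initial segments. It extends to an affine function on $\R^d$ which agrees with $Q$ on all of $C_\prec$ if and only if
\[
\varrho_\prec(Q)=\sum_w\alpha_wQ[w^*]-\ell_\prec(o)
\]
vanishes. So $\varrho_\prec$ is the regulator of $C_\prec$.

Let $c$ denote the regulator belonging to the natural order, and put
\[
p_{ij}(Q)=-2(o_j-o_i)q_{ij}\qquad(1\le i<j\le m).
\]
A pair $i<j$ contributes $2q_{ij}o_j$ to $\ell_\prec(o)$ if $i\prec j$, and $2q_{ij}o_i$ otherwise. Therefore
\begin{equation}
\label{eq:inversions}
\varrho_\prec=c-\sum_{i<j,\ j\prec i}p_{ij}.
\end{equation}

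\begin{proposition}
\label{prop:realize}
Prescribe positive values for the functionals $p_{ij}$ and any value for $c$. Then there is a PQF $Q$ with these values such that $C_\prec$ is a cell of $Q$ for every order $\prec$ with $\varrho_\prec(Q)=0$.
\end{proposition}

\begin{proof}
Choose $G\in\MS^d$ with the prescribed values $p_{ij}$. Adding a multiple of the form $F$ of Proposition~\ref{prop:split}, taken in the last $s$ variables, we also obtain the prescribed value of $c$. The form $Q_0$ agrees with an affine function on $C^*$, so all $p_{ij}(Q_0)$ and $c(Q_0)$ vanish. Thus $Q=G+\epsilon^{-1}Q_0$ has the prescribed values.

Suppose $\varrho_\prec(Q)=0$. Then $\varrho_\prec(G)=0$, so $G$ agrees on $C_\prec$ with an affine function $\ell$. The entries $G_{ij}$ with $i<j\le m$ are negative. By \eqref{eq:chain} the function $G-\ell$ is positive on $C^*\setminus C_\prec$. By Proposition~\ref{prop:perturb} the set $C_\prec$ is a cell of $Q$ for small $\epsilon$. One $\epsilon$ serves for all orders, since there are finitely many.
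\end{proof}

\section{A Second Moment Estimate}
\label{sec:second}

Let $\MU\subseteq\{0,1\}^r\setminus\{0\}$ and let $P$ be a prime. We say that $z\in\{1,\dots,P\}^r$ is \emph{pinned} by $\MU$ if the vectors $u\in\MU$ with $u^tz\equiv0\pmod P$ span $\R^r$. A pinned point is a vertex of the arrangement of hyperplanes $u^tx=hP$, where $u\in\MU$ and $h\in\{0,\dots,r\}$.

\begin{proposition}
\label{prop:pinned}
Suppose that $\lambda>0$, that $\sum_{u\in\MU}(u^tx)^2\ge\lambda\|x\|^2$ for all $x\in\R^r$, and that $P\le\lambda^2/(2r^2|\MU|)$. Then at least $\frac12P^r$ points are pinned.
\end{proposition}

\begin{proof}
Choose $z$ uniformly at random, and let $X_u$ be the indicator of the event $u^tz\equiv0\pmod P$. Two distinct nonzero $0/1$-vectors are linearly independent over every field. So the $X_u$ are pairwise independent with mean $1/P$.

Put $A=\sum_uX_uuu^t$. The smallest eigenvalue of $\E A$ is at least $\lambda/P$. In the norm of $\MS^r$ we have
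\[
\E\|A-\E A\|^2=\sum_u\operatorname{Var}(X_u)\,\|u\|^4\le|\MU|r^2/P.
\]
If $z$ is not pinned, then $A$ is singular and $\|A-\E A\|\ge\lambda/P$. By Markov's inequality this has probability at most $|\MU|r^2P/\lambda^2\le\frac12$.
\end{proof}

From now on $r=\binom n2$, and the coordinates of $\R^r$ are indexed by the pairs $i<j\le n$. For a linear order $\pi$ on $\{1,\dots,n\}$ let $u_\pi\in\{0,1\}^r$ be the indicator vector of its inverted pairs. These $n!$ vectors are distinct.

\begin{proposition}
\label{prop:variance}
For all $x\in\R^r$ we have $\sum_\pi(u_\pi^tx)^2\ge\frac{n!}{12}\|x\|^2$.
\end{proposition}

\begin{proof}
Choose $\pi$ uniformly at random. Let $\varepsilon_{ij}=1$ if $i$ precedes $j$, and $\varepsilon_{ij}=-1$ otherwise. These signs have mean $0$. They are independent for disjoint pairs, and $\E\,\varepsilon_{ij}\varepsilon_{ik}=1/3$ for distinct $i,j,k$. Put $x_{ji}=-x_{ij}$. Then
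\[
\E\Bigl(\sum_{i<j}x_{ij}\varepsilon_{ij}\Bigr)^2=\frac13\|x\|^2+\frac13\sum_i\Bigl(\sum_{j\ne i}x_{ij}\Bigr)^2.
\]
The coordinates of $u_\pi$ are $(1-\varepsilon_{ij})/2$. So $u_\pi^tx$ has variance at least $\|x\|^2/12$.
\end{proof}

To tell pinned points apart we number the coordinates from $1$ to $r$ and use the linear function $\phi(x)=\sum_{\nu=1}^rP^\nu x_\nu$. It is injective on $\{1,\dots,P\}^r$.

\section{Asymptotic Results}
\label{sec:results}

\subsection{Cones of Every Dimension}

We first show that few of the cones we are going to construct can be equivalent. Call a cone of $\MV_d$ \emph{anchored} if it is a face of some $\overline{\SC(\MD)}$ where $\MD$ has $d$ linearly independent edge vectors in $\{0,\pm1\}^d$.

\begin{proposition}
\label{prop:anchored}
An equivalence class contains at most $9^{d^2}$ anchored cones.
\end{proposition}

\begin{proof}
Fix a cone $\sigma$ and a rational form $R$ in its relative interior. Then $R$ induces a PQF on the lattice $\Lambda=\Z^d/(\Z^d\cap\ker R)$.

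Suppose $U^t\sigma U$ is anchored by the edge vectors $v_1,\dots,v_d$. By Proposition~\ref{prop:edges} each $Uv_i$ satisfies \eqref{eq:edge} for $R$. So its image in $\Lambda$ is one of at most $3^d$ vectors. Hence there are at most $(3^d\cdot3^d)^d$ choices for the $v_i$ and these images. They determine all numbers $v_i^tU^tRUv_j$, and so they determine the form $U^tRU$. The cone $U^t\sigma U$ is the only cone of $\MV_d$ with this form in its relative interior.
\end{proof}

\begin{theorem}
\label{th:main}
Uniformly for $1\le k\le D$ we have
\[
\ln N_k(d)=\tfrac12d^3\ln d-\tfrac12d^3+O(d^2\ln^2d).
\]
\end{theorem}

\begin{proof}
By Stirling's formula the claim says $\ln N_k(d)=D\ln d!+O(d^2\ln^2d)$. The upper bound is in Proposition~\ref{prop:upper}. For the lower bound let $d$ be large, and use the notation of Section~\ref{ssec:permutations}.

\emph{Step 1: The parameters.} Put $l=\lceil2\log_2d\rceil$, $n=m-2(2l+1)$ and $r=\binom n2$. Then $n=d-O(\ln d)$ and $r<2^l$. We collect the functionals $p_{ij}$ with $i<j\le n$ into a linear map $p:\MS^d\to\R^r$. The indices $n+1,\dots,m$ are split into the pairs $\{n+2j-1,n+2j\}$, and we put
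\[
y_j=p_{n+2j-1,\,n+2j}\qquad(j=1,\dots,2l+1).
\]
We use only the orders of the following kind. First come $1,\dots,n$ in some order $\pi$. Then come the pairs, one after the other, with the $j$-th pair reversed exactly when $j$ lies in a given set $J$. By \eqref{eq:inversions} the regulator of this order is
\[
\varrho_{\pi,J}=c-u_\pi^tp-\sum_{j\in J}y_j.
\]
Define weights
\[
(\omega_1,\dots,\omega_{2l+1})=(1,1,1,\ 2,2,\ 4,4,\ \dots,\ 2^{l-1},2^{l-1}).
\]
Every integer from $0$ to $2^l$ is a subset sum of these weights.

By Bertrand's postulate there is a prime $P$ with $n!/(576r^2)\le P\le n!/(288r^2)$. By Propositions~\ref{prop:pinned} and~\ref{prop:variance} at least $\frac12P^r$ points $z$ are pinned by the nonzero vectors $u_\pi$. For each such $z$ let $Q_z$ be a PQF given by Proposition~\ref{prop:realize} with
\[
p(Q_z)=z,\qquad y_j(Q_z)=P\omega_j,\qquad c(Q_z)=P2^l,
\]
and with all other $p_{ij}$ equal to $1$. Call $\varrho_{\pi,J}$ \emph{tight} if it vanishes at $Q_z$.

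\emph{Step 2: The tight regulators determine $z$.} Suppose all tight regulators vanish at $Q\in\MS^d$. We claim that
\begin{equation}
\label{eq:line}
P2^l\,p(Q)=c(Q)\,z.
\end{equation}
First let $\pi$ be the natural order. Then $\sum_{j\in J}y_j(Q)=c(Q)$ for every set $J$ of total weight $2^l$. For $0\le i<l$ this applies to each $J$ which consists of two indices of weight $2^i$ and one index of each larger weight. The sets with $i=0$ show that $y_j(Q)$ depends only on $\omega_j$. Comparing $i$ with $i+1$ shows that it doubles when $\omega_j$ doubles. The set with $i=l-1$ then gives $y_j(Q)=c(Q)\omega_j/2^l$.

Now let $\pi$ satisfy $u_\pi^tz=hP$ with $h\in\Z$. Then $0\le h\le r$, so there is a set $J$ of weight $2^l-h$, and $\varrho_{\pi,J}$ is tight. Hence $u_\pi^tp(Q)=c(Q)h/2^l$. So both sides of \eqref{eq:line} have the same product with $u_\pi$. These vectors $u_\pi$ span $\R^r$, and the claim follows.

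\emph{Step 3: A triangulation.} By Step 2 the linear functional
\[
\psi(Q)=P2^l\,\phi(p(Q))-\phi(z)\,c(Q)
\]
lies in the span of the tight regulators. Write $\psi=\sum_i\beta_i\varrho_i$, with linearly independent tight regulators $\varrho_i$ and all $\beta_i\ne0$. The open cone
\[
\Omega=\{Q\in\MS^d:\beta_i\varrho_i(Q)>0\text{ for all }i\}
\]
has $Q_z$ in its closure. By local finiteness there is a Delone triangulation $\MD$ such that $Q_z\in\overline{\SC(\MD)}$ and $\SC(\MD)$ meets $\Omega$.

No $\varrho_i$ has a zero in $\SC(\MD)$. Indeed, suppose $Q'\in\SC(\MD)$ and $\varrho_i(Q')=0$. Then $Q'$ agrees with an affine function on the corresponding set $C_\prec$, which is a cell of $Q_z$. By Proposition~\ref{prop:perturb} it is also a cell of $Q_z+\epsilon Q'$ for small $\epsilon>0$. This form lies in $\SC(\MD)$, while $C_\prec$ has $d+2$ points, a contradiction.

By convexity $\SC(\MD)\subseteq\Omega$. Therefore $\psi\ge0$ on $\overline{\SC(\MD)}$.

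\emph{Step 4: A ray and the cones containing it.} Write $Q_z$ as a sum of forms on extreme rays of $\overline{\SC(\MD)}$. Since $\psi(Q_z)=0$, the functional $\psi$ vanishes on every summand. Since $c(Q_z)>0$, some summand $R$ has $c(R)>0$. Let $\sigma_z$ be any $k$-dimensional face of $\overline{\SC(\MD)}$ which contains $R$. Then
\[
\phi(z)=\min\left\{\frac{P2^l\,\phi(p(Q))}{c(Q)}\ :\ Q\in\sigma_z,\ c(Q)>0\right\}.
\]
The right-hand side depends only on the cone $\sigma_z$. So distinct points $z$ give distinct cones.

Finally, $\MD$ refines $\Del(Q_z)$, which has a full-dimensional cell $C_\prec\subseteq\{0,1\}^d$. So $\MD$ has a $d$-simplex inside the unit cube, and $\sigma_z$ is anchored. Proposition~\ref{prop:anchored} yields
\[
N_k(d)\ge\tfrac12\,P^r\,9^{-d^2}.
\]
We have $r=D-O(d\ln d)$ and $\ln P=\ln d!-O(\ln^2d)$. Hence $r\ln P=D\ln d!-O(d^2\ln^2d)$.
\end{proof}

\subsection{Rigid Forms}

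The case $k=1$ counts the boundary divisors of the second Voronoi compactification. It also shows that most rigid lattices are very different from the familiar examples, which have Gram matrices with small integral entries.

\begin{corollary}
There is a constant $K$ such that all but a fraction $o(1)$ of the classes of rigid forms in $d$ variables have the following two properties.
\begin{enumerate}
\item The rank is at least $d-K\ln d$.
\item Every integral matrix in the class has an entry of absolute value at least $d!\,e^{-K\ln^2d}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:voronoi}(3) at most $N_1(d-j)$ classes have rank at most $d-j$. For $j=\lfloor K\ln d\rfloor$ and large $d$, replacing $d$ by $d-j$ lowers the main terms of Theorem~\ref{th:main} by at least $jd^2\ln d$. If $K$ is large, this exceeds twice the sum of the error terms, which proves (1).

There are at most $(2H+1)^D$ integral symmetric matrices with entries in $[-H,H]$. For $H=d!\,e^{-K\ln^2d}$ and large $K$ this number is $o(N_1(d))$.
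\end{proof}

\subsection{C-Types}

For C-types, subsets take over the role of permutations.

\begin{theorem}
\label{th:ctypes}
We have $\log_2T(d)=\frac12d^3+O(d^2\ln d)$.
\end{theorem}

\begin{proof}
The upper bound is in Proposition~\ref{prop:upper}. For the lower bound let $d$ be large. We now put $s=\lceil\log_2d\rceil$, $l=\lceil2\log_2d\rceil$, $n=d-2s-l$ and $r=\binom n2<2^l$.

\emph{Step 1: An arrangement.} For $j=1,\dots,s$ let $B_j$ be the set of $i\le n$ for which the $j$-th binary digit of $i-1$ is $1$. Any two indices are separated by some $B_j$. For $S\subseteq\{1,\dots,n\}$ let $u_{S,j}\in\{0,1\}^r$ indicate the pairs inside $S$ which are separated by $B_j$. Let $\MU$ be the set of nonzero vectors of this kind, so that $|\MU|\le s2^n$. For fixed $j$ a nonzero $u_{S,j}$ determines $S$. So each member of $\MU$ arises at most $s$ times.

Choose $S$ uniformly at random and encode it by independent signs $\varepsilon_i$. For a pair $i<i'$ separated by $B_j$, the coefficient of $\varepsilon_i\varepsilon_{i'}$ in $u_{S,j}^tx$ is $x_{ii'}/4$. By Parseval's identity $\sum_j\E(u_{S,j}^tx)^2\ge\|x\|^2/16$. So Proposition~\ref{prop:pinned} applies with $\lambda=2^n/(16s)$ and a prime $P$ satisfying
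\[
2^n/(1024s^3r^2)\le P\le2^n/(512s^3r^2).
\]

Consider the hyperplanes $u^tx=hP$ with $u\in\MU$ and $h\in\{0,\dots,2^l-1\}$. A pinned point $z$ lies on $r$ of them with independent normals $u_1,\dots,u_r$. Write $\phi(x)=\sum\beta_iu_i^tx$. There is a region of the arrangement which has $z$ in its closure and on which $\beta_iu_i^t(x-z)\ge0$ for all $i$. The infimum of $\phi$ on this region is $\phi(z)$. So the arrangement has at least $\frac12P^r$ regions.

\emph{Step 2: C-types which record the regions.} Label the coordinates of $\Z^d$ by
\[
1,\dots,n,\quad a_1,\dots,a_s,\quad b_1,\dots,b_s,\quad c_0,\dots,c_{l-1}.
\]
Let $x\in\R^r$ lie in a region. Let $Q_x$ be the symmetric matrix with all diagonal entries equal to $K'$ and with the following other entries:
\begin{itemize}
\item $x_{ii'}$ at $(i,i')$ for $i<i'\le n$;
\item $-K$ at $(a_j,i)$ for $i\in B_j$, at $(b_j,i)$ for $i\le n$ with $i\notin B_j$, and at all $(a_j,c_\nu)$;
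\item $-2^\nu P$ at all $(b_j,c_\nu)$, and $0$ elsewhere.
\end{itemize}
Here $K$ is large in terms of $x$, $P$ and $d$, and $K'$ is large in terms of $K$. Then $Q_x$ is a PQF, and the shortest vectors of each class modulo $2$ lie in $\{0,\pm1\}^d$. In particular the unit vectors are edge vectors.

Fix $S$ and $j$ with $u_{S,j}\ne0$, and fix $h=\sum_{\nu\in J}2^\nu<2^l$. Let $v$ and $w$ be the indicator vectors of
\[
(S\cap B_j)\cup\{a_j\}\cup\{c_\nu:\nu\in J\}\qquad\text{and}\qquad(S\setminus B_j)\cup\{b_j\}.
\]
Within the support of $v+w$, the entries $-K$ form two stars, whose vertex sets are these two sets. As $K$ is large, a shortest vector of the class of $v+w$ is constant on each star. So it is one of $\pm v\pm w$. Moreover,
\[
Q_x[v+w]-Q_x[v-w]=4v^tQ_xw=4(u_{S,j}^tx-hP)\ne0.
\]
By Theorem~\ref{th:voronoi}(4) exactly one of $v+w$ and $v-w$ is an edge vector. Which one it is tells us on which side of the hyperplane the point $x$ lies.

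Edge vectors persist under small perturbations of $Q_x$, so we may pass to a triangulation. We obtain at least $\frac12P^r$ distinct C-types, all containing the unit vectors.

A C-type $\cal E$ has fewer than $2^{d+1}$ elements. If $U{\cal E}$ contains the unit vectors, then the columns of $U^{-1}$ lie in $\cal E$. Hence $T(d)\ge\frac12P^r2^{-d(d+1)}$. Since $\log_2P=d-O(\ln d)$ and $r=\frac12d^2-O(d\ln d)$, the theorem follows.
\end{proof}

We close with two questions which our methods leave open. The rigid forms constructed in Theorem~\ref{th:main} may be semidefinite.

\begin{question}
Does the estimate of Theorem~\ref{th:main} hold for the number of rigid lattices of dimension exactly $d$, for every large $d$?
\end{question}

Each $\overline{\SC(\MD)}$ contains at most one locally optimal lattice covering up to scaling \cite{BD67}, \cite{SV06}. So Theorem~\ref{th:main} bounds the number of locally optimal lattice coverings from above. For $d=5$ at least $216$ of the $222$ cones contain one \cite{SV06}.

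\begin{question}
How fast does the number of locally optimal lattice coverings grow with $d$?
\end{question}

\end{document}
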